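\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\acal}{\mathcal A}
\newcommand{\cont}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Function spaces over $\Delta$-spaces]{Subspaces, quotients and isomorphisms of function spaces over $\Delta$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\c akol and Leiderman showed that $C_p(X)$ is distinguished exactly when $X$ is a $\Delta$-space. We prove that for compact $X$ this forces \emph{every} linear subspace of $C_p(X)$ to be distinguished.

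We characterize compact $\Delta$-spaces by an isomorphic property of the Banach space $C(X)$, and show that the class is stable under passing to subspaces and quotients of $C(X)$. For arbitrary Tychonoff spaces, being a $\Delta$-space is preserved by linear homeomorphisms of the spaces $C_k(X)$, but not by open continuous linear surjections. This settles three problems of K\c akol and Leiderman.

We also compare the two linear classifications of function spaces. If $X$ is a scattered uniform Eberlein compact space, then every isomorphism of $C(X)$ onto $C(Y)$ is a norm limit of linear homeomorphisms of $C_p(X)$ onto $C_p(Y)$. In contrast, there are compact $\Delta$-spaces $X$ and $Y$ such that $C(X)$ and $C(Y)$ are isomorphic, while no continuous linear operator from $C_p(X)$ to $C_p(Y)$ has dense range. All results are proved in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

All topological spaces are Tychonoff and all vector spaces are real. We write $C_p(X)$ and $C_k(X)$ for the space $C(X)$ of continuous functions with the pointwise and the compact-open topology. For compact $X$, the symbol $C(X)$ also denotes the usual Banach space. A sequence of sets is \emph{vanishing} if it is decreasing and has empty intersection.

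\begin{definition}[see \cite{KL1}]
A space $X$ is a $\Delta$-space, written $X\in\Delta$, if for every vanishing sequence $(D_n)_{n\in\omega}$ of subsets of $X$ there is a vanishing sequence of open sets $V_n\supset D_n$.
\end{definition}

For sets of reals the notion goes back to G. M. Reed and E. K. van Douwen. Clearly, $\Delta$ is stable under subspaces, topological sums and the addition of one point.

A locally convex space $E$ is \emph{distinguished} if each weak$^*$ bounded subset of its bidual lies in the weak$^*$ closure of a bounded subset of $E$. The following results of J. K\c akol and A. Leiderman are our starting point; for (1) see also J. C. Ferrando and S. A. Saxon \cite{FS}.

\begin{theorem}[\cite{KL1}, \cite{KL2}]\label{known}\leavevmode
\begin{enumerate}
\item $C_p(X)$ is distinguished if and only if $X\in\Delta$.
\item Every compact $\Delta$-space is scattered.
\item A countable union of closed $\Delta$-subspaces is a $\Delta$-space.
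\item If $X\in\Delta$ and $C_p(Y)$ is a continuous linear image of $C_p(X)$, then $Y\in\Delta$.
\end{enumerate}
\end{theorem}

Item (4) says nothing about subspaces, and its proof depends on the fact that functionals on $C_p(X)$ have finite supports. Problems 3.14, 3.15 and 3.18 of \cite{KL2} (numbered as in the arXiv version) ask what happens beyond these limits.
\begin{enumerate}
\item[(A)] Does (4) hold with $C_k$ in place of $C_p$?
\item[(B)] If not, is there a counterexample in which $X$ and $Y$ are scattered compact spaces?
\item[(C)] Is there an infinite compact $X$ for which all closed linear subspaces of $C_p(X)$ are distinguished? Is this so for the one-point compactification of a discrete space?
\end{enumerate}
In \cite{KL3} it was observed that countable compact spaces answer the first part of (C), because then $\R^X$ is metrizable. Compact $\Delta$-spaces were related to the $w^*$-binormality of $C(X)^*$ in \cite{KKL}, and versions of (4) for densely defined pointwise continuous operators are considered in \cite{LV}. We know of no earlier answer to (A), to (B), or to (C) for an uncountable space.

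In Section \ref{Sub} we answer (C) in the strongest form: for a compact $X$, if $C_p(X)$ is distinguished, then so is each of its linear subspaces, closed or not (Theorem \ref{hered}). The main tool is an approximation theorem valid for all scattered compact spaces. It says that a measure which annihilates a given space of continuous functions, and decreases fast enough, is a limit of finitely supported annihilating measures (Theorem \ref{approx}).

By the theorem of I. Namioka and R. R. Phelps \cite{NP}, a compact $X$ is scattered exactly when $C(X)$ is Asplund. In Section \ref{Ban} we show that the Banach space $C(X)$ also determines whether $X\in\Delta$ (Theorem \ref{char}), and that the class of compact $\Delta$-spaces is stable under quotients of subspaces of $C(X)$ (Theorem \ref{subq}). So the answer to (B) is negative. Without compactness, $\Delta$ is still invariant under linear homeomorphisms of the spaces $C_k(X)$ (Theorem \ref{ck}), but the answer to (A) is negative even for open operators (Theorem \ref{ckex}).

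Section \ref{Equiv} addresses the underlying question: \emph{for scattered compact spaces, does an isomorphism of $C(X)$ and $C(Y)$ imply that $X$ and $Y$ are $l$-equivalent}, that is, that $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic? For countable compact spaces the answer is positive, as one sees by comparing the classification of C. Bessaga and A. Pe{\l}czy\'nski \cite{BP} with that of J. Baars, J. de Groot and S. P. Gul'ko (see \cite{BG}, \cite{KL3}). We obtain a positive answer for all scattered uniform Eberlein compact spaces, without using any classification (Theorem \ref{unif}). In general the answer is negative, already for separable compact $\Delta$-spaces of finite height (Theorem \ref{milutin}). In particular, the results of Section \ref{Ban} cannot be reduced to Theorem \ref{known}(4).

We use the following classical facts about a scattered compact space $X$ (see \cite{Sem}): it is zero-dimensional, its continuous images are scattered, and $C(X)^*=\ell_1(X)$. Elements of $\ell_1(X)$ are regarded as measures, so that $\mu(f)=\sum_x\mu(x)f(x)$.

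\section{Linear subspaces of distinguished spaces $C_p(X)$}\label{Sub}

\begin{theorem}\label{hered}
For a compact space $X$ the following are equivalent.
\begin{enumerate}
\item $X\in\Delta$.
\item For every linear subspace $F\subset C_p(X)$, each bounded subset of $\cl_{\R^X}F$ lies in the closure of a bounded subset of $F$.
\item Every linear subspace of $C_p(X)$ is distinguished.
\end{enumerate}
\end{theorem}

We begin with a standard formula.

\begin{lemma}\label{lsc}
Let $X$ be any space, let $p:X\to[0,\infty)$ be lower semicontinuous, and let $\mu\in\ell_1(X)$. Then
\[
|\mu|(p)=\sup\{\mu(f): f\in C(X)\text{ is bounded and }|f|\le p\}.
\]
\end{lemma}
\begin{proof}
The inequality $\ge$ is clear. Fix $\eps\in(0,1)$ and a nonempty finite set $A\subset\{p>0\}$, and let $m=\max_Ap$. Take a finite $A'\supset A$ with $m|\mu|(X\setminus A')<\eps$. Choose disjoint open sets $O_x$, $x\in A$, such that $O_x\cap A'=\{x\}$ and $p>(1-\eps)p(x)$ on $O_x$. Let $f_x:X\to[0,1]$ be continuous, equal to $1$ at $x$ and to $0$ off $O_x$. The function $f=(1-\eps)\sum_{x\in A}p(x)\sgn\mu(x)f_x$ satisfies $|f|\le p$ and $\mu(f)\ge(1-\eps)\sum_{x\in A}p(x)|\mu(x)|-\eps$.
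\end{proof}

A \emph{weight} on $X$ is an arbitrary function $w:X\to[1,\infty)$. Let $\ell_1(w)$ be the Banach space of measures with finite norm $\|\mu\|_w=\sum_xw(x)|\mu(x)|$. For $F\subset C(X)$, let $F^\perp$ be the annihilator of $F$ in $\ell_1(X)$.

\begin{theorem}\label{approx}
Let $X$ be a scattered compact space and $F$ a linear subspace of $C(X)$. For every weight $w$ there is a weight $v\ge w$ such that each $\mu\in F^\perp\cap\ell_1(v)$ is a $\|\cdot\|_w$-limit of finitely supported elements of $F^\perp$.
\end{theorem}

The quotients used in Step 2 below are an explicit form of the reflections of scattered compact spaces by elementary submodels; compare \cite{JT}.

\begin{proof}
Let $N$ be the closure in $\ell_1(w)$ of the finitely supported elements of $F^\perp$. It is contained in the closed subspace $Z=F^\perp\cap\ell_1(w)$. We argue by induction on $|X|$, the finite case being trivial.

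\emph{Step 1. The countable case.} Let $X=\{x_1,x_2,\dots\}$. Denote by $p(\mu)$ and $q(\mu)$ the distances in $\ell_1(w)$ from $\mu$ to $N$ and to $Z$. On the finite-dimensional space of measures supported by $\{x_1,\dots,x_n\}$ these seminorms have the same kernel. Hence $p\le c_nq$ there, and we may assume $1\le c_1\le c_2\le\cdots$. Put $v(x_n)=c_nw(x_n)$. If $\mu\in F^\perp\cap\ell_1(v)$ and $\mu_n$ is its restriction to $\{x_1,\dots,x_n\}$, then
\[
p(\mu_n)\le c_nq(\mu_n)\le c_n\|\mu-\mu_n\|_w\le\|\mu-\mu_n\|_v\longrightarrow0.
\]
Thus $p(\mu)=0$, that is, $\mu\in N$.

\emph{Step 2. Small quotients.} Now let $|X|=\kappa>\omega$, and write $\rk x$ for the Cantor--Bendixson rank of $x$. Choose clopen sets $U_x\ni x$ such that $\rk y<\rk x$ for all $y\in U_x\setminus\{x\}$. Two distinct points $x,y$ are separated by $U_x$ or by $U_y$. For $M\subset X$ write $y\sim_Mz$ if $y$ and $z$ belong to the same sets $U_x$, $x\in M$. By the Stone--Weierstrass theorem, each $f\in C(X)$ is constant on the classes of $\sim_{S(f)}$ for some countable set $S(f)$.

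By compactness, the rank attains its maximum on each nonempty closed set, at finitely many points. For a finite $A\subset X$, the relation $\sim_A$ has finitely many classes, all clopen. Let $t(A)$ be the finite set of points which have maximal rank in their class. Choose also a finite set $\Phi(A)\subset F$ whose restrictions to $A$ span $F|_A$.

Call $M\subset X$ \emph{saturated} if, for every finite $A\subset M$, it contains $t(A)$ and all $S(f)$ with $f\in\Phi(A)$. For such $M$ let $F_M$ be the span of all $\Phi(A)$ with $A\subset M$ finite.

We claim that, for saturated $M$, every class of $\sim_M$ contains exactly one point of $M$. Uniqueness follows from the separation property above. Fix $y$, and let $P_A$ be its $\sim_A$-class. Choose a finite $A_0\subset M$ for which $\rho=\max\{\rk z:z\in P_{A_0}\}$ is least. For finite $A$ with $A_0\subset A\subset M$, the sets $\{z\in P_A:\rk z=\rho\}$ are nonempty, downward directed, and contained in the finite set $t(A_0)\subset M$. They have a common point, and it is $\sim_M$-equivalent to $y$. Denote this point by $r_M(y)$. Since $y\in U_{r_M(y)}$,
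\begin{equation}\label{rank}
r_M(y)=y\quad\text{or}\quad\rk y<\rk r_M(y).
\end{equation}

The fibres of $r_M$ are those of the continuous map $y\mapsto(\chi_{U_x}(y))_{x\in M}$. Hence $M$, with the quotient topology defined by $r_M$, is a scattered compact space. Each $f\in F_M$ satisfies $f=f\circ r_M$, so $f|_M$ is continuous in this topology. Moreover, a finitely supported measure on $M$ which annihilates $F_M$ annihilates $F$, by the choice of $\Phi(A)$. So if $|M|<\kappa$, the induction hypothesis gives a weight $v_M\ge w|_M$ on $M$ such that
\begin{equation}\label{ih}
\text{every $\nu\in\ell_1(v_M)$ which annihilates $F_M$ belongs to $N$.}
\end{equation}

\emph{Step 3. The weight.} Enumerate $X$ in type $\kappa$. For $\alpha\le\kappa$, let $M_\alpha$ be the least saturated set containing the first $\alpha$ points. This chain is continuous, $M_\kappa=X$, and $|M_\alpha|<\kappa$ for $\alpha<\kappa$. Write $r_\alpha$, $F_\alpha$, $v_\alpha$ for the corresponding objects.

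For $\alpha<\beta$ we have $r_\alpha\circ r_\beta=r_\alpha$. By \eqref{rank}, the rank of $r_\alpha(y)$ drops whenever this point changes as $\alpha$ increases. Therefore it changes only finitely many times. If $\lambda\le\kappa$ is a limit ordinal, the eventual value of $r_\alpha(y)$, $\alpha<\lambda$, lies in $M_\lambda$ and is $\sim_{M_\lambda}$-equivalent to $y$. Thus
\begin{equation}\label{limit}
r_\alpha(y)=r_\lambda(y)\quad\text{for all sufficiently large }\alpha<\lambda.
\end{equation}
Let $J(y)$ be the finite set $\{\alpha<\kappa:r_\alpha(y)\ne r_{\alpha+1}(y)\}$, and put
\[
v(y)=v_0(r_0(y))+\sum_{\alpha\in J(y)}\big(v_{\alpha+1}(r_\alpha(y))+v_{\alpha+1}(r_{\alpha+1}(y))\big).
\]
By \eqref{limit}, each value of $r_\alpha(y)$ first occurs at $0$ or at a successor. Hence $v(y)\ge w(r_\alpha(y))$ for all $\alpha\le\kappa$. In particular, $v\ge w$.

\emph{Step 4. The approximation.} Let $\mu\in F^\perp\cap\ell_1(v)$ and put
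\[
\mu_\alpha=\sum_y\mu(y)\delta_{r_\alpha(y)}\in\ell_1(w).
\]
For $f\in F_\alpha$ we have $\mu_\alpha(f)=\mu(f)=0$. We prove by induction on $\alpha\le\kappa$ that $\mu_\alpha\in N$. This suffices, since $\mu_\kappa=\mu$.

For $\alpha=0$ apply \eqref{ih}. If $\lambda$ is a limit ordinal, then
\[
\|\mu_\alpha-\mu_\lambda\|_w\le2\sum\{v(y)|\mu(y)|:r_\alpha(y)\ne r_\lambda(y)\},
\]
which tends to $0$ as $\alpha\to\lambda$, by \eqref{limit}. Finally, suppose that $\mu_\alpha\in N$. Then $\mu_\alpha$ annihilates all of $F$, so the measure
\[
\nu=\mu_{\alpha+1}-\mu_\alpha=\sum_{y:\,\alpha\in J(y)}\mu(y)\big(\delta_{r_{\alpha+1}(y)}-\delta_{r_\alpha(y)}\big)
\]
annihilates $F_{\alpha+1}$. It is carried by $M_{\alpha+1}$, and $\|\nu\|_{v_{\alpha+1}}\le\|\mu\|_v$. By \eqref{ih}, $\nu\in N$, and hence $\mu_{\alpha+1}\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hered}]
(1)$\Rightarrow$(2). The space $X$ is scattered. Let $H\subset\cl_{\R^X}F$ be nonempty and bounded. Put $w=1+\sup_{h\in H}|h|$, and take $v$ from Theorem \ref{approx}. Choose a vanishing sequence of open sets $V_n\supset\{v>n\}$. Then $g=\sum_{n\in\omega}\chi_{V_n}$ is a lower semicontinuous weight and $g\ge v$.

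Let $G$ be $C(X)$ with the norm $\sup_x|f(x)|/g(x)$. This norm is dominated by the supremum norm, so Lemma \ref{lsc} gives $G^*=\ell_1(g)$ isometrically. Each $h\in H$ defines an element $\mu\mapsto\mu(h)$ of the unit ball of $G^{**}$. It vanishes on the finitely supported elements of $F^\perp$ and is $\|\cdot\|_w$-continuous. By the choice of $v$, it vanishes on $F^\perp\cap G^*$. Thus $h$ lies in the unit ball of the bidual of the normed subspace $F\subset G$. By Goldstine's theorem, $h$ is in the pointwise closure of the bounded set $\{f\in F:|f|\le g\}$.

(2)$\Rightarrow$(3). The dual $F'$ is spanned by the evaluations. The algebraic dual of $F'$, with the weak$^*$ topology, is therefore $\cl_{\R^X}F$. It contains the bidual of $F$, so $F$ is distinguished.

(3)$\Rightarrow$(1) follows from Theorem \ref{known}(1).
\end{proof}

\begin{corollary}
Let $X$ be a compact $\Delta$-space, $F$ a linear subspace of $C_p(X)$, and $T:F\to C_p(Y)$ a continuous linear operator with dense range. Then $Y\in\Delta$.
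\end{corollary}
\begin{proof}
Given a vanishing sequence $(D_n)$ in $Y$, let $u=\sum_n\chi_{D_n}$. The functionals $\delta_y\circ T$ are linearly independent in $F'$. So some $h\in\cl_{\R^X}F$ takes the value $u(y)$ at $\delta_y\circ T$, for all $y$. If $B\subset F$ is bounded and $h\in\cl B$, then $u\in\cl_{\R^Y}T(B)$. The open sets $\bigcup_{f\in B}\{Tf>n\}$ contain $D_n$ and form a vanishing sequence.
\end{proof}

\begin{remark}
Compactness cannot be omitted. Let $X$ be the topological sum of all convergent sequences in $[0,1]$, taken with their limits. This is a locally compact metrizable $\Delta$-space. The natural map $X\to[0,1]$ is a quotient map, so the non-distinguished space $C_p[0,1]$ is a closed linear subspace of $C_p(X)$.
\end{remark}

\section{$\Delta$-spaces vs Banach spaces $C(X)$ and spaces $C_k(X)$}\label{Ban}

Every Banach space is distinguished. The class $\Delta$ is detected by an analogous condition on null sequences.

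\begin{theorem}\label{char}
A compact space $X$ is a $\Delta$-space if and only if the Banach space $E=C(X)$ has the following property: for every weak$^*$ null sequence $(z_n)$ in $E^{**}$ there are sets $B_n\subset E$ such that $z_n$ is in the weak$^*$ closure of $B_n$, and $\sup_{f\in B_n}|\mu(f)|\to0$ for every $\mu\in E^*$.
\end{theorem}
\begin{proof}
Let $X\in\Delta$. Then $E^{**}=\ell_\infty(X)$ and $z_n\to0$ pointwise. We may assume $|z_n|\le1$. For each $k\ge1$ choose a vanishing sequence of open sets
\[
V^k_n\supset\{x:|z_m(x)|>2^{-k}\text{ for some }m\ge n\}.
\]
The functions $g_n=\sum_{k\ge1}2^{1-k}\chi_{V_n^k}$ are lower semicontinuous, satisfy $|z_n|\le g_n\le2$, and tend to $0$ pointwise. Put $B_n=\{f\in E:|f|\le g_n\}$. By Lemma \ref{lsc}, for every $\mu\in E^*$,
\[
|\mu(z_n)|\le|\mu|(g_n)=\sup_{f\in B_n}|\mu(f)|,\qquad |\mu|(g_n)\to0.
\]
The bipolar theorem puts $z_n$ in the weak$^*$ closure of $B_n$.

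Conversely, let $(D_n)$ be a vanishing sequence in $X$. The functionals $z_n(\mu)=\sum_{x\in D_n}\mu(\{x\})$ form a weak$^*$ null sequence in $E^{**}$. Take the corresponding sets $B_n$. Then the open sets $\bigcup_{m\ge n}\bigcup_{f\in B_m}\{f>1/2\}$ contain $D_n$ and form a vanishing sequence.
\end{proof}

\begin{theorem}\label{subq}
Let $X$ and $Y$ be compact, and suppose that a closed linear subspace $F\subset C(X)$ admits a bounded linear operator $T$ onto $C(Y)$. If $X\in\Delta$, then $Y\in\Delta$.
\end{theorem}

The next lemma is our substitute for finite supports. It is a simple relative of L. E. Dor's disjointification theorem \cite{Dor}.

\begin{lemma}\label{bessel}
Let $X,Y$ be sets, let $\varphi_y$, $y\in Y$, be linear functionals on a linear subspace $F\subset\ell_\infty(X)$, and let $c>0$. Suppose that for every finite $A\subset Y$ and every $\theta\in\{-1,1\}^A$ there is $f_\theta\in F$ with $|f_\theta|\le c$ and $\varphi_y(f_\theta)=\theta_y$ for $y\in A$. Then there are functions $u_y$ on $X$ such that $\sum_yu_y^2\le c^2$ pointwise, and $\mu(u_y)=1$ whenever $\mu\in\ell_1(X)$ agrees with $\varphi_y$ on $F$.
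\end{lemma}
\begin{proof}
Put $u_y^A=2^{-|A|}\sum_\theta\theta_yf_\theta$ for $y\in A$, and $u_y^A=0$ otherwise. Then $\varphi_y(u^A_y)=1$ for $y\in A$. Bessel's inequality on $\{-1,1\}^A$ gives $\sum_yu_y^A(x)^2\le c^2$. Take a cluster point of the net $(u^A)$ in $[-c,c]^{Y\times X}$. It is as required, since each $\mu\in\ell_1(X)$ is continuous on $[-c,c]^X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subq}]
Assume $\|T\|\le1$ and let $\varphi_y=\delta_y\circ T$. By the open mapping theorem, Lemma \ref{bessel} applies with some $c$. The sets $E_y=\{|u_y|>1/2\}$ form a point-finite family. Hence, if $(D_n)$ is a vanishing sequence in $Y$, the sets $\bigcup_{y\in D_n}E_y$ form a vanishing sequence in $X$. Enlarge them to a vanishing sequence of open sets $V_n$.

Let $B$ be the unit ball of $\ell_1(X)$ with the weak$^*$ topology. By Lemma \ref{lsc}, the set
\[
\{(y,\mu)\in Y\times B:\ \mu|_F=\varphi_y,\ |\mu|(V_n)\le1/(4c)\}
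\]
is closed, so its projection $Y_n\subset Y$ is compact. The sets $Y_n$ increase. They cover $Y$, by the Hahn--Banach theorem and because $|\mu|(V_n)\to0$ for each $\mu$. If $y\in Y_n\cap D_n$, then $E_y\subset V_n$, and the corresponding $\mu$ gives $1=\mu(u_y)\le\frac12+\frac14$, which is absurd. So $(Y\setminus Y_n)$ is a vanishing sequence of open sets with $D_n\subset Y\setminus Y_n$.
\end{proof}

Thus the spaces sought in Problem (B) do not exist.

\begin{remark}
Isomorphisms cannot be replaced by bi-Lipschitz homeomorphisms. There is a scattered compact space $Y\notin\Delta$ of finite height \cite{LS}. For every compact space of finite height, $C(Y)$ is bi-Lipschitz homeomorphic to some $c_0(\Gamma)$ \cite{DGZ}. The latter is isomorphic to $C(X)$, where $X\in\Delta$ is the one-point compactification of the discrete space $\Gamma$.
\end{remark}

We turn to noncompact spaces. A space is of \emph{pointwise countable type} if each point lies in a compact set with a countable base of neighbourhoods.

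\begin{theorem}\label{ck}
Let $X\in\Delta$ and let $T:C_k(X)\to C_k(Y)$ be a continuous linear surjection. Then $Y\in\Delta$ in each of the following cases.
\begin{enumerate}
\item $T$ has a continuous linear right inverse; for instance, $T$ is a linear homeomorphism.
\item $Y$ is metacompact and of pointwise countable type; for instance, $Y$ is metrizable.
\end{enumerate}
\end{theorem}
\begin{proof}
Each functional $\mu_y=\delta_y\circ T$ is a Radon measure with compact, hence scattered, support. So $\mu_y\in\ell_1(X)$.

\emph{Claim.} Let $Y'\subset Y$ and $m\ge1$, and suppose $\|\mu_y\|\le m$ on $Y'$. Suppose there are a lower semicontinuous $p:X\to[0,\infty)$ and functions $u_y$, $y\in Y'$, such that
\[
|u_y|\le p,\quad|\mu_y|(p)<\infty,\quad\mu_y(u_y)=1,\quad(u_y(x))_y\in c_0(Y')\ \text{ for all }x.
\]
Then $Y'\in\Delta$.

Indeed, the sets $E_y=\{|u_y|>1/(2m)\}$ form a point-finite family, and $|\mu_y|(p\chi_{E_y})\ge1/2$. Given a vanishing sequence $(D_n)$ in $Y'$, choose a vanishing sequence of open sets $V_n\supset\bigcup_{y\in D_n}E_y$. The sets $\{y\in Y':|\mu_y|(p\chi_{V_n})>1/4\}$ contain $D_n$ and are open in $Y'$ by Lemma \ref{lsc}. They form a vanishing sequence, since $|\mu_y|(p)<\infty$. This proves the Claim.

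(1) Let $S$ be a right inverse and put $\nu_x=\delta_x\circ S$. As in G. Plebanek's study of isomorphisms \cite{Ple}, we look at the atoms of these measures. Let $u_y(x)=\nu_x(\{y\})$ and
\[
p(x)=\|\nu_x\|=\sup\{|Sh(x)|:h\in C(Y),\ |h|\le1\}.
\]
Then $p$ is lower semicontinuous and $\sum_y|u_y|\le p$.

Fix $y$. By the continuity of $S$, the measures $\nu_x$, for $x$ in the support of $\mu_y$, are bounded in norm and carried by one compact set. So $|\mu_y|(p)<\infty$, and the series $\sum_x\mu_y(x)\nu_x$ converges in norm. Its sum is $\delta_y$, because $TS$ is the identity. Evaluating at $\{y\}$ gives $\mu_y(u_y)=1$. By the Claim, the sets $\{y:\|\mu_y\|\le m\}$, $m\in\N$, are $\Delta$-spaces. They are closed by Lemma \ref{lsc}, so Theorem \ref{known}(3) applies.

(2) Call $Y'\subset Y$ an \emph{$m$-set} if $\|\mu_y\|\le m$ on $Y'$, and every $\pm1$-valued function on a finite subset of $Y'$ is a restriction of some $Tf$ with $|f|\le m$. By Lemma \ref{bessel} and the Claim with $p=m$, every $m$-set is a $\Delta$-space.

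Every compact $L\subset Y$ is an $m$-set for some $m$. Indeed, $T$ induces a bounded surjection $C(K)\to C(L)$ for some compact $K\subset X$. Apply the open mapping theorem, and extend functions from $K$ to $X$ without increasing their norms.

Now let a compact set $L$ have a decreasing base $(O_n)_{n\in\N}$ of open neighbourhoods. Some $O_n$ is an $n$-set. Otherwise there are finite sets $A_n\subset O_n$ such that $A_n$ is not an $n$-set, and the compact set $L\cup\bigcup_nA_n$ is not an $m$-set for any $m$.

Consequently $Y$ has a point-finite cover by open $\Delta$-subspaces $O$. Given a vanishing sequence $(D_n)$, choose in each $O$ a vanishing sequence of open sets $V_n^O\supset D_n\cap O$. The sets $\bigcup_OV_n^O$ are as required.
\end{proof}

Without additional assumptions, the answer to Problem (A) is negative.

\begin{theorem}\label{ckex}
There are spaces $X\in\Delta$ and $Y\notin\Delta$ and an open continuous linear surjection $T:C_k(X)\to C_k(Y)$.
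\end{theorem}
\begin{proof}
Let $S=\omega_1^{<\omega}$ and $D=\omega_1^\omega$ be the sets of finite and of infinite sequences of countable ordinals. Below, $\alpha$ ranges over $\omega_1$.

\emph{The space $Y$.} Put $Y=S\cup D$. Points of $D$ are isolated, and the basic neighbourhoods of $s\in S$ are
\[
W(s,\alpha)=\{s\}\cup\{y\in Y:y\supsetneq s,\ y(|s|)\ge\alpha\}.
\]
These sets are clopen, and $Y$ is a zero-dimensional Hausdorff space in which $G_\delta$-sets are open. Its compact subsets are therefore finite, so $C_k(Y)=C_p(Y)$.

The sets $\{s\in S:|s|\ge n\}$ form a vanishing sequence. If open sets $V_n$ contain them, choose $d\in D$ recursively so that $W(d|n,d(n))\subset V_n$. Then $d\in\bigcap_nV_n$. Hence $Y\notin\Delta$.

Let $\pi_\alpha(y)$ be the longest initial segment of $y$ with all terms below $\alpha$. The fibres of $\pi_\alpha$ are the sets $W(s,\alpha)$, $s\in\alpha^{<\omega}$, and the points of $\alpha^\omega$. So every function $h$ with $h=h\circ\pi_\alpha$ is continuous. Conversely, each $h\in C(Y)$ is constant on some $W(s,\beta(s))$, for every $s$. Then $h=h\circ\pi_\alpha$ whenever
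\begin{equation}\label{club}
\beta(s)\le\alpha\quad\text{for all }s\in\alpha^{<\omega}.
\end{equation}
Such $\alpha$ exist for every function $\beta:S\to\omega_1$.

\emph{The space $X$.} Let $L$ be $[0,\omega_1]$ with all countable ordinals made isolated. Put $X_0=(S\times L)\oplus D$, where $S$ and $D$ are discrete. Compact subsets of $X_0$ are finite, and the sets
\[
P_\alpha=(\alpha^{<\omega}\times[\alpha,\omega_1])\cup\alpha^\omega
\]
are clopen in $X_0$. Let $X=X_0\cup\{\infty\}$, with $X_0$ open. A basic neighbourhood of $\infty$ omits finitely many sets $P_\alpha$ and finitely many isolated points of $X_0$. Each nonisolated point of $X_0$ lies in some $P_\alpha$, so $X$ is Hausdorff and zero-dimensional. Since $\Delta$ is stable under sums and the addition of one point, $L$, $X_0$ and $X$ belong to $\Delta$.

\emph{The operator.} For $f\in C(X)$ put $f^\circ=f-f(\infty)$ and
\begin{align*}
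Tf(s)&=\sum_{k<|s|}2^{-k}f^\circ(s|k,s(k))+2^{-|s|}f^\circ(s,\omega_1)&&(s\in S),\\
Tf(d)&=\sum_{k\in\omega}2^{-k}f^\circ(d|k,d(k))+f^\circ(d)&&(d\in D).
\end{align*}
For fixed $d$, each $P_\alpha$ contains at most one of the distinct points $(d|k,d(k))$. So these points converge to $\infty$. Hence all functionals $f\mapsto Tf(y)$ are continuous on $C_k(X)$.

We check that $Tf\in C(Y)$. By continuity at $\infty$, there is $\gamma<\omega_1$ such that $f^\circ$ vanishes off $(\gamma^{<\omega}\times L)\cup\gamma^\omega$. Choose $\alpha\ge\gamma$ such that all functions $f^\circ(s,\cdot)$ are constant on $[\alpha,\omega_1]$. Suppose that $s=\pi_\alpha(y)\ne y$. In $Tf(y)$, the term with $k=|s|$ equals $2^{-|s|}f^\circ(s,\omega_1)$, and all later terms, including the last one, vanish. So $Tf=Tf\circ\pi_\alpha$, and $T:C_k(X)\to C_k(Y)$ is well defined and continuous.

If $h=h\circ\pi_\alpha$, define $f\in C(X)$ to be zero off $P_\alpha$, and on $P_\alpha$ put
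\begin{equation}\label{lift}
f(s,\xi)=2^{|s|}h(s),\qquad f(d)=h(d).
\end{equation}
Exactly one of the points of $X_0$ occurring in $Tf(y)$ lies in $P_\alpha$, and it contributes $h(\pi_\alpha(y))$. So $Tf=h$, and $T$ is onto.

\emph{Openness.} Let $K\subset X$ be compact and $\eps>0$. Every set $K\cap P_\alpha$ is finite. Each countable subset of $Q=(S\times\{\omega_1\})\cup D$ lies in some $P_\alpha$, so $K\cap Q$ is finite. Also, $K\cap(\{s\}\times L)$ is countable for every $s$.

Let $U$ be the neighbourhood of zero in $C_k(Y)$ given by $2^{|s|}|h(s)|<\eps$ for $(s,\omega_1)\in K$, and $|h(d)|<\eps$ for $d\in K\cap D$. For $h\in U$ choose $\beta(s)$ as above, and so large that $K$ misses $\{s\}\times[\beta(s),\omega_1)$. Take $\alpha$ satisfying \eqref{club}. Then $K\cap P_\alpha\subset Q$, so the preimage \eqref{lift} of $h$ satisfies $|f|<\eps$ on $K$. Thus $T$ is open.
\end{proof}

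\section{Compact $\Delta$-spaces and $l$-equivalence}\label{Equiv}

A compact space is \emph{uniform Eberlein} if it embeds in a Hilbert space with the weak topology. Every countable compact space has this property. By the closed graph theorem, $l$-equivalent compact spaces have isomorphic Banach spaces of continuous functions. Here is a converse.

\begin{theorem}\label{unif}
Let $X$ be a scattered uniform Eberlein compact space and let $Y$ be compact. Every isomorphism $T$ of $C(X)$ onto $C(Y)$ is a norm limit of linear homeomorphisms of $C_p(X)$ onto $C_p(Y)$. In particular, $C(X)$ and $C(Y)$ are isomorphic if and only if $X$ and $Y$ are $l$-equivalent.
\end{theorem}

We need a weak$^*$ version of a back-and-forth lemma of S. Grivaux \cite{Gri}.

\begin{lemma}\label{bf}
Let $E$ be a Banach space and $Z\subset E^*$ a norm closed subspace whose points are separated by a subset $\Lambda$ of the unit ball of $E$. Let $G,G'$ be dense subspaces of $Z$ of at most countable dimension, and let $0<\eps<1$. Then there are $z_e\in Z$, $e\in\Lambda$, with $\sum_e\|z_e\|\le\eps$, such that the operator $V\varphi=\varphi+\sum_e\varphi(e)z_e$ maps $G$ onto $G'$.
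\end{lemma}
\begin{proof}
Suppose that $V$ has this form, with $\sum_e\|z_e\|<\eps$, and that $V(H)\subset G'$ for a finite-dimensional subspace $H\subset G$. Note that $V$ is invertible on $Z$. For $\varphi_0\in Z\setminus H$ there is $f\in\spn\Lambda$, annihilated by $H$, with $\varphi_0(f)=1$. For $z\in Z$, the operator $V'\varphi=V\varphi+\varphi(f)z$ has the same form and agrees with $V$ on $H$. With $f$ fixed, the change of $(z_e)$ in the norm $\sum_e\|z_e\|$ tends to $0$ with $\|z\|$.

To add $\varphi_0\in G\setminus H$ to $H$, choose a small $z$ with $V\varphi_0+z\in G'$. To add $\psi\in G'\setminus V(H)$ to the image, put $\varphi_0=V^{-1}\psi$ and fix $f$. Choose $\varphi\in G$ close to $\varphi_0$ and let $z=(\psi-V\varphi)/\varphi(f)$. Then $z$ is as small as we wish and $V'\varphi=\psi$, so we add $\varphi$ to $H$.

Start with the identity and $H=\{0\}$. Alternate these steps along countable spanning sets of $G$ and $G'$, making the $n$-th change smaller than $2^{-n}\eps$, $n\ge1$. The limit operator is as required.
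\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
Put $E=C(X)$, $X_1=X$ and $X_2=Y$. We regard each $f\in E$ also as a function on $X_2$, by means of $T$. The space $Y$ is scattered \cite{NP} and Eberlein \cite{AL}, since both properties are isomorphic invariants of $C(Y)$. By K. Alster's theorem \cite{Als}, a scattered Eberlein compact space is homeomorphic to a family of finite subsets of some set $A$, with the topology of $\{0,1\}^A$. Represent $X_i$ in this way over disjoint sets $A_i$.

Let $G_i\subset E^*$ be the span of the evaluations at points of $X_i$. Both subspaces are norm dense. Fix $0<\eps<1$. It suffices to find an operator $U$ on $E$ with $\|U-I\|\le\eps$ and $U^*(G_2)=G_1$. Then $TU$ is a homeomorphism for the pointwise topologies, and $\|TU-T\|\le\eps\|T\|$.

\emph{Step 1. A summable generating set.} Embed $X$ in the unit ball of a Hilbert space, and replace each coordinate by the squares of its positive and negative parts. We obtain a family of nonnegative continuous functions which separates points and has sum at most $1$. The monomials of degree $n\ge0$ in these functions also have sum at most $1$. Multiply them by $2^{-n-1}$, and let $\Gamma$ be the set of nonzero functions so obtained. Then $\Gamma$ is linearly dense in $E$, and $\sum_{e\in\Gamma}|e|\le1$ on $X$. Hence $J(a)=\sum_ea_ee$ defines an operator $J:c_0(\Gamma)\to E$ with $\|J\|\le1$. In particular, each $\varphi\in E^*$ is nonzero on only countably many elements of $\Gamma$.

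\emph{Step 2. Projections.} We use the closing-off method of \cite{AL} for both spaces at once. Call $\Lambda\subset\Gamma$ \emph{good} if there is a bounded projection $P_\Lambda$ on $E$ which fixes the elements of $\Lambda$, annihilates $\Gamma\setminus\Lambda$, and satisfies $P_\Lambda^*(G_i)\subset G_i$ for $i=1,2$. The good sets form an algebra.

For each finite $B\subset A_i$ choose finitely many points of $X_i$ realizing all traces $x\cap B$, $x\in X_i$. For each $e\in\Gamma$ choose a countable set of coordinates which determines $e$ on $X_1$ and on $X_2$. Call $M\subset\Gamma\cup A_1\cup A_2$ \emph{full} if it contains:
\begin{enumerate}
\item[(i)] the elements of all points chosen for finite sets $B\subset M\cap A_i$;
\item[(ii)] the coordinates chosen for every $e\in\Gamma\cap M$;
\item[(iii)] every $e\in\Gamma$ such that $e(x)\ne0$ for some $x\in X_i$ with $x\subset M$.
\end{enumerate}
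By (i), for $x\in X_i$ the set $x\cap M$ is a limit of points of $X_i$. So $x\mapsto x\cap M$ is a continuous retraction of $X_i$. By (ii) and (iii), $e(x\cap M)$ equals $e(x)$ for $e\in\Gamma\cap M$, and equals $0$ for $e\in\Gamma\setminus M$. Thus the two retractions induce the same projection on $E$, and $\Gamma\cap M$ is good.

We claim that every good $\Lambda$ has a partition into countable good sets such that each $\varphi\in G_1\cup G_2$ vanishes on all but finitely many pieces. We use induction on $\kappa=|\Lambda|$, the countable case being trivial. For uncountable $\kappa$, cover $\Lambda$ by a continuous increasing chain $(M_\alpha)_{\alpha<\kappa}$ of full sets of size less than $\kappa$. The sets $\Lambda\cap M_0$ and $\Lambda\cap(M_{\alpha+1}\setminus M_\alpha)$ are good and partition $\Lambda$. If $e\in\Gamma\cap(M_{\alpha+1}\setminus M_\alpha)$ and $e(x)\ne0$, then $x\cap M_{\alpha+1}\ne x\cap M_\alpha$. As $x$ is finite, this happens for only finitely many $\alpha$. Applying the induction hypothesis to each piece proves the claim.

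\emph{Step 3. The perturbation.} Let $(\Lambda_j)$ be such a partition of $\Gamma$, with projections $P_j$. Put $Z_j=P_j^*(E^*)$ and $G_{i,j}=P_j^*(G_i)$. Each $\varphi\in G_i$ is the finite sum $\sum_jP_j^*\varphi$, so $G_i=\sum_jG_{i,j}$. The set $\Lambda_j$ separates the points of $Z_j$, and $G_{i,j}$ is dense in $Z_j$. The functions in $\Lambda_j$ depend on countably many coordinates, on which the points of $X_i$ have countably many traces. So $G_{i,j}$ has at most countable dimension.

Apply Lemma \ref{bf} to $G_{2,j}$ and $G_{1,j}$ in $Z_j$, for every $j$. This gives functionals $z_e$, $e\in\Gamma$, of norm at most $\eps$. Put $Rf=(z_e(f))_{e\in\Gamma}$. If $f\in\Lambda_j$, then $Rf$ is supported by $\Lambda_j$ and summable. By density, $R$ maps $E$ into $c_0(\Gamma)$, and $\|R\|\le\eps$. Let $U=I+JR$. For $\varphi\in Z_j$ we have $U^*\varphi=\varphi+\sum_{e\in\Lambda_j}\varphi(e)z_e$. So $U^*(G_{2,j})=G_{1,j}$ for all $j$, and $U^*(G_2)=G_1$.
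\end{proof}

Theorem \ref{unif} does not extend to all compact $\Delta$-spaces.

\begin{theorem}\label{milutin}
There are separable compact $\Delta$-spaces $X$ and $Y$ of finite height such that the Banach spaces $C(X)$ and $C(Y)$ are isomorphic, but no continuous linear operator $C_p(X)\to C_p(Y)$ has dense range.
\end{theorem}

The isomorphism comes from an averaging operator and the decomposition method, as in Milutin's theorem (see \cite{Pel}). Excluding operators by a recursion along an almost disjoint family is an idea of W. Marciszewski \cite{Mar}.

\begin{proof}
Fix an almost disjoint family $\acal$ of $\cont$ infinite subsets of $\omega$. Let $\Psi=\omega\cup\acal$ be the Isbell--Mr\'owka space, in which each set $A\in\acal$ converges to the point $A$. Let $I$ be the union of disjoint sets $I_k$ of size $2^k$, $k\in\omega$, and let $\lambda_k$ be the uniform probability on $I_k$. Put $I_A=\bigcup_{k\in A}I_k$, and let $\Omega=\N\cup\{*\}$ be the convergent sequence, where $\N=\{1,2,\dots\}$.

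A colouring $p:I_A\to\Omega$ is \emph{admissible} if, for every $i\in\N$, the set $p^{-1}(i)$ is infinite and $\lambda_k(p^{-1}(i))$ converges along $k\in A$. Such colourings exist: give the colour $*$ to all but one point of each $I_k$, and colour the remaining points suitably.

\emph{Step 1. The spaces.} Given admissible colourings $p_A$, $A\in\acal$, put $Z=I\cup(\acal\times\Omega)$. Points of $I$ are isolated. The other basic open sets are obtained by removing finitely many points of $I$ from
\[
C_{A,O}=(\{A\}\times O)\cup p_A^{-1}(O),\qquad O\subset\Omega\text{ clopen}.
\]
These sets are compact. The space $Z$ is Hausdorff, locally compact and scattered of finite height, and $I$ is dense in it.

Let $X$ and $Y$ be the one-point compactifications of $Z\times\N$ and of $(Z\times\N)\oplus\Psi$. Removing the countably many isolated points from either space leaves a closed set which is a sum of countable spaces with one point added. So $X,Y\in\Delta$ by Theorem \ref{known}(3).

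The map $\pi:Z\to\Psi$ sending $I_k$ to $k$ and $\{A\}\times\Omega$ to $A$ embeds $C_0(\Psi)$ in $C_0(Z)$ by composition. For $f\in C_0(Z)$, the function $k\mapsto\lambda_k(f)$ extends uniquely to an element $Pf\in C_0(\Psi)$. Indeed, by admissibility this holds for the characteristic functions of the sets $C_{A,O}$ and of the points of $I$, and these span a dense subspace. Since $\|P\|\le1$ and $P(h\circ\pi)=h$, we get $C_0(Z)\cong C_0(\Psi)\oplus W$ for some $W$. Therefore
\[
C_0(Z\times\N)\cong c_0(C_0(\Psi))\oplus c_0(W)\cong C_0(Z\times\N)\oplus C_0(\Psi).
\]
So $C(X)\cong C(Y)$ for every choice of admissible colourings.

\emph{Step 2. The colourings.} The underlying set of $X$ does not depend on the colourings. A \emph{candidate} is a sequence $\rho=(\rho_n)_{n\in\omega}$ of finitely supported signed measures on this set. There are $\cont$ candidates. Say that $A\in\acal$ is \emph{exposed} to $\rho$ if no $\rho_n$ has an atom in $\{A\}\times\Omega\times\N$, and there are $B\in\acal$, $j\in\N$ and $H\subset I_A$ such that:
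\begin{enumerate}
\item[(a)] $\lambda_k(H)$ converges along $k\in A$;
\item[(b)] the restrictions $\sigma_n$ of $\rho_n$ to $I_A\times\{j\}$, $n\in B$, viewed as measures on $I_A$, are bounded in norm and converge pointwise to some $\sigma\in\ell_1(I_A)$;
\item[(c)] $(\sigma_n-\sigma)(H)$ does not tend to $0$ along $n\in B$.
\end{enumerate}
This notion does not refer to the colourings. By transfinite recursion, assign distinct exposed sets $A_\rho$ to those candidates $\rho$ which have $\cont$ exposed sets.

For $A=A_\rho$ fix $B,j,H$ as above. We claim that there is an admissible $p_A$ such that
\begin{equation}\label{kill}
(\sigma_n-\sigma)(p_A^{-1}(i))\not\to0\ \text{ along }n\in B,\quad\text{for every }i\in\N.
\end{equation}
Give the colour $*$ to $I_A\setminus H$. Colour the points of $H$ independently at random, using $i\in\N$ with probability $2^{-i}$. Fix $i$. The variable $\lambda_k(p_A^{-1}(i))$ has mean $2^{-i}\lambda_k(H)$ and variance at most $2^{-k}$. By (a), it converges almost surely along $A$.

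The variables $\xi_n=(\sigma_n-\sigma)(p_A^{-1}(i))$ are uniformly bounded and have means $2^{-i}(\sigma_n-\sigma)(H)$. By (b), the event $\xi_n\to0$ is unaffected by changing finitely many colours, so its probability is $0$ or $1$. By (c) and bounded convergence, it is not $1$. Hence \eqref{kill} holds almost surely. It implies that all sets $p_A^{-1}(i)$ are infinite, and the claim follows.

For the remaining $A\in\acal$ take any admissible colouring.

\emph{Step 3. There is no operator with dense range.} Suppose there is one. Composing it with the restriction to $\Psi$, we obtain a continuous linear $R:C_p(X)\to C_p(\Psi)$ with dense range. The measures $\rho_y=\delta_y\circ R$, $y\in\Psi$, are finitely supported and linearly independent. Consider the candidate $\rho=(\rho_n)_{n\in\omega}$.

For $B\in\acal$ we have $\rho_n\to\rho_B$ weak$^*$ along $n\in B$. By the Banach--Steinhaus theorem, and since the points of $I\times\N$ are isolated, (b) holds for all $A,B,j$, with $\sigma$ the restriction of $\rho_B$. Suppose that no $\rho_n$ has an atom in $\{A\}\times\Omega\times\N$. This excludes only countably many $A$. Testing the convergence on the clopen set $C_{A,O}\times\{j\}$ gives
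\begin{equation}\label{test}
\lim_{n\in B}(\sigma_n-\sigma)(p_A^{-1}(O))=\rho_B(\{A\}\times O\times\{j\}).
\end{equation}

By linear independence, for $\cont$ many $A$ some $\rho_B$ has an atom in $\{A\}\times\Omega\times\N$. For each such $A$, the right side of \eqref{test} is nonzero for suitable $B$, $j$ and $O$. Taking $H=p_A^{-1}(O)$, we see that all but countably many of these sets $A$ are exposed to $\rho$. So $A_\rho$ is defined.

Take $A=A_\rho$, with the $B$ and $j$ fixed in Step 2. By \eqref{kill}, and \eqref{test} with $O=\{i\}$, the measure $\rho_B$ has an atom at $(A,i,j)$ for every $i\in\N$. This contradicts the finiteness of its support.
\end{proof}

The spaces of Theorem \ref{milutin} are separable and nonmetrizable, hence not Eberlein. The intermediate case remains open.

\begin{problem}
Let $X$ and $Y$ be scattered Eberlein compact spaces such that $C(X)$ and $C(Y)$ are isomorphic. Must $X$ and $Y$ be $l$-equivalent?
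\end{problem}

\end{document}
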